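\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\OP}[1]{{\mathcal O}_{#1}^{p}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\GL}{{\rm GL}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\andeqn}{\qquad {\rm and} \qquad}
\newcommand{\QED}{\rule{1.5mm}{3mm}}
\newcommand{\head}[1]{\vspace{0.6\baselineskip}\par {\bf #1}}
\newcommand{\pf}{\vspace{0.6\baselineskip}\par {\it Proof:} }
\title{Approximate Similarity of Homomorphisms from the $L^p$ Cuntz Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $1 \leq p < \infty$. We prove that any two continuous unital
homomorphisms from $\OP{2}$, or from $\OP{\infty}$, to a unital $L^p$
operator algebra $B$ are approximately similar, by way of a bounded sequence
of similarities. For $\OP{d}$ with $d$ finite, the only obstruction is a class
in $K_1 (B) / (d - 1) K_1 (B)$. It follows that $\OP{d}$ has approximately
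inner tensor flip exactly when $d = 2$ or $d = \infty$. For $p \neq 2$, the
similarities cannot be taken to be isometries.
\end{abstract}

\section{Introduction}

In \cite{Ph1}, Phillips defined analogs $\OP{d}$ of the Cuntz algebras which
act on $L^p$ spaces. He proved in \cite{Ph2} and \cite{Ph4} that, for finite
$d$, they are purely infinite, simple and amenable, and that their $K$-theory
does not depend on $p$. The algebra $\OP{\infty}$ is among the graph algebras
of \cite{CR}. The classification theory of the Cuntz $C^*$-algebras starts from
two uniqueness theorems for homomorphisms into purely infinite simple
$C^*$-algebras: R\o rdam's for even Cuntz algebras \cite{Rr}, and that of Lin
and Phillips for ${\mathcal O}_{\infty}$ \cite{LP}. (For general
$C^*$-algebras as codomains, see \cite{Gb}.) In this paper we prove uniqueness
theorems for $\OP{d}$, for every $d \in \{2, 3, \dots, \infty\}$ and every
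$p \in [1, \infty)$.

The known results about maps between these algebras point the other way. For
$p \neq 2$, Choi, Gardella and Thiel showed in \cite{CGT} that
$\OP{2} \otimes_p \OP{2}$ is not isometrically isomorphic to $\OP{2}$, and
Gardella and Gundelach have extended this rigidity to contractive embeddings
\cite{GG}. On the positive side, Phillips introduced in \cite{Ph3} the
approximately inner $L^p$ tensor flip, in which one conjugates by a bounded
family of invertible elements with bounded inverses, and proved that spatial
$L^p$ UHF algebras have it. As far as we know, it has remained open for every
$p \neq 2$ whether $\OP{2}$ or $\OP{\infty}$ does. The $C^*$-algebra proofs use
paths of unitaries, and these have no counterpart, since the isometries of an
$L^p$ space admit no rotations.

Our main result (Theorem 4.2) concerns two continuous unital homomorphisms
$\ph, \psi : \OP{d} \to B$, where $B$ is an arbitrary unital $L^p$ operator
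algebra. If $d = 2$ or $d = \infty$, they are always approximately similar. For
any finite $d$, they are approximately similar if and only if the class of
$\sum_j \psi (s_j) \ph (t_j)$ in $K_1 (B)$ is divisible by $d - 1$. The maps
need not be contractive, and $B$ need not be simple or purely infinite. As
consequences, every continuous unital endomorphism of $\OP{d}$ is approximately
inner, and $\OP{d}$ has approximately inner flip if and only if
$d \in \{2, \infty\}$.

The last step of the proof is the absorption argument used for
${\mathcal O}_{\infty}$ in Theorem 3.3 of \cite{LP}, in the form of Cuntz's
cancellation for properly infinite projections \cite{Cu2}. We also use the
familiar device, going back to Berg \cite{Bg} and employed for homomorphisms in
\cite{Dd}, of turning a homotopy into an approximate equivalence after adding a
direct summand. The difficulty is that a generic homotopy of generators makes
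the norms of words grow exponentially. The new element in our work is a
homotopy along which words of any prescribed length stay uniformly bounded. It
comes from splicing the given homomorphism into a long cycle, using a
$2 \times 2$ matrix scaled to suit the $\ell^p$ norm.

Section 1 fixes notation, and shows that continuous representations on $L^p$
spaces automatically satisfy the norm estimates we need. Section 2 contains the
absorption argument, and Section 3 the homotopy. In Section 4 we prove the
uniqueness theorem and apply it to the flip.

\section{Preliminaries}

In this section we describe the algebras $\OP{d}$ and define approximate
similarity. We then introduce the systems of generators with which we will
work, together with a boundedness condition on them. We finish by verifying
this condition for all continuous representations on $L^p$ spaces.

\head{1.1. Notation.}
Throughout, $p \in [1, \infty)$, $q$ is the conjugate exponent, and
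$d \in \{2, 3, \dots, \infty\}$. The Leavitt algebra $L_d$ is the universal
unital complex algebra on generators $s_j$ and $t_j$, indexed by the positive
integers $j \leq d$, with relations $t_i s_j = \delta_{ij} 1$ and, if $d$ is
finite, $\sum_j s_j t_j = 1$. For a word $\mu = \mu_1 \cdots \mu_l$ of length
$|\mu| = l$, put $s_{\mu} = s_{\mu_1} \cdots s_{\mu_l}$ and
$t_{\mu} = t_{\mu_l} \cdots t_{\mu_1}$. An {\em antichain} is a finite set of
words none of which is an initial segment of another. If $\alpha$ and $\beta$
are in an antichain, then $t_{\alpha} s_{\beta} = \delta_{\alpha \beta} 1$.

Fix an infinite word $\omega$ in the letters $1$ and $2$ which is not
eventually periodic. Let $\Omega_1$ and $\Omega_2$ be the countable sets of
infinite words obtained from $111 \cdots$ and from $\omega$, respectively, by
deleting a finite initial segment and then prefixing a finite word. Put
$\Omega = \Omega_1 \cup \Omega_2$. Let $L_d$ act on $\ell^p (\Omega)$ by
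$s_j \delta_x = \delta_{jx}$ and $t_j \delta_{ix} = \delta_{ij} \delta_x$, and
let $\OP{d}$ be the norm closure. For $p = 2$ this is the Cuntz algebra. For
$p \neq 2$ it agrees with the usual definition, since all spatial
representations give the same norm (\cite{Ph1}, Theorem 8.7, and \cite{CR},
Theorem 1.2). The algebra $\OP{d} \otimes_p \OP{d}$ is the closed span of the
operators $a \otimes b$ on $\ell^p (\Omega \times \Omega)$.

Unless we say otherwise, $E$ is an arbitrary complex Banach space and $B$ is a
closed subalgebra of $L (E)$ containing the identity operator. When $E$ is an
$L^p$ space, $B$ is a {\em unital $L^p$ operator algebra}. We always give $E^k$
the $\ell^p$ sum norm, and we norm $M_{k, l} (B)$ as operators from $E^l$ to
$E^k$. We use topological $K$-theory of Banach algebras, as in \cite{Bl}.

\head{1.2. Definition.}
Two homomorphisms $\ph, \psi : A \to B$ are {\em approximately similar} if there
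are invertible elements $v_m \in B$ such that
\[
\sup_m \max (\| v_m \|, \| v_m^{-1} \|) < \infty
\andeqn
\lim_{m \to \infty} v_m \ph (a) v_m^{-1} = \psi (a)
\]
for all $a \in A$. An endomorphism is {\em approximately inner} if it is
approximately similar to the identity. (For homomorphisms from $L_d$, or
continuous ones from $\OP{d}$, it is enough to check convergence on the
generators.)

\head{1.3. Definition.}
Let $2 \leq n < \infty$. A {\em system} $Z$ of degree $n$ and size $k$ consists
of elements $s_1, \dots, s_n, t_1, \dots, t_n \in M_k (B)$ such that
$t_i s_j = \delta_{ij} 1$. Its {\em defect} is the idempotent
$e = 1 - \sum_i s_i t_i$, and $Z$ is {\em full} if $e = 0$. For $\xi \in E^k$
and $j \geq 0$, put
\[
\| \xi \|_{(j)} = \Big( \sum_{|\mu| < j} \| e t_{\mu} \xi \|^p
     + \sum_{|\mu| = j} \| t_{\mu} \xi \|^p \Big)^{1/p},
\]
where the words are in the letters $1, \dots, n$. For $C \geq 1$ and
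$1 \leq m \leq \infty$, we say that $Z$ is {\em $(C, m)$-bounded} if
\[
C^{-1} \| \xi \| \leq \| \xi \|_{(j)} \leq C \| \xi \|
\]
for all $\xi \in E^k$ and all finite $j \leq m$.

A unital homomorphism $\ph : L_d \to B$ gives systems
$\ph|_n = (\ph (s_i), \ph (t_i))_{i \leq n}$ of size $1$. We call $\ph$
{\em $p$-bounded}, with constant $C$, if $\ph|_n$ is $(C, \infty)$-bounded for
$n = d$ when $d$ is finite, and for every $n \geq 2$ when $d = \infty$.

\vspace{0.6\baselineskip}

Suppose that $\eta_{\mu} \in e E^k$ for $|\mu| < j$ and $\eta_{\mu} \in E^k$ for
$|\mu| = j$. Since $e s_i = 0$ and $t_i e = 0$, the vector
$\xi = \sum_{\mu} s_{\mu} \eta_{\mu}$ satisfies
$\| \xi \|_{(j)}^p = \sum_{\mu} \| \eta_{\mu} \|^p$. For a $(C, m)$-bounded
system and $j \leq m$, we therefore have
\begin{equation}\label{row}
\Big\| \sum_{|\mu| \leq j} s_{\mu} \eta_{\mu} \Big\|
   \leq C \Big( \sum_{|\mu| \leq j} \| \eta_{\mu} \|^p \Big)^{1/p}.
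\end{equation}
The elements $s_i$, $t_i$ and $e$ of such a system have norm at most $C$. A
finite direct sum of systems, with any number of summands, is $(C, m)$-bounded
if and only if each summand is. Conjugating by $g \in \GL_k (B)$ multiplies the
constant by at most $\| g \| \| g^{-1} \|$.

We say that a norm $N$ on $E^k$ is {\em $C$-equivalent} if
$C^{-1} \| \xi \| \leq N (\xi) \leq C \| \xi \|$ for all $\xi$, and that it is
{\em adapted} to $Z$ if
\[
N (\xi)^p = N (e \xi)^p + \sum_{i = 1}^n N (t_i \xi)^p
\]
for all $\xi$.

\head{1.4. Lemma.}
A $(C, \infty)$-bounded system has a $C$-equivalent adapted norm. Moreover, for
every antichain, the row $(s_{\alpha})_{\alpha}$ and the column
$(t_{\alpha})_{\alpha}$ have norm at most $C^2$.

\pf
Let $N (\xi)^p$ be a Banach limit of the sequence $\| \xi \|_{(j)}^p$. By
Minkowski's inequality, $N$ is a norm, and it is $C$-equivalent. We have
\[
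\| \xi \|_{(j + 1)}^p = \| e \xi \|^p + \sum_i \| t_i \xi \|_{(j)}^p
\]
and $N (e \xi) = \| e \xi \|$, so $N$ is adapted. Now sort the words of an
antichain by their first letters, and use induction on the greatest length.
This gives
\[
N \Big( \sum_{\alpha} s_{\alpha} \eta_{\alpha} \Big)^p
      = \sum_{\alpha} N (\eta_{\alpha})^p
\andeqn
\sum_{\alpha} N (t_{\alpha} \xi)^p \leq N (\xi)^p,
\]
and the norm bounds follow. \QED

\vspace{0.6\baselineskip}

For spatial representations, the next result is clear, with constant $1$. In
general we use a random spreading argument. The case $p < 2$ borrows an
estimate of the kind used by Dor \cite{Dr} to find disjoint supports.

\head{1.5. Proposition.}
Let $E$ be an $L^p$ space, and let $\ph : \OP{d} \to L (E)$ be a continuous
unital homomorphism. Then the restriction of $\ph$ to $L_d$ is $p$-bounded.

\pf
The symbols $\lesssim$ and $\approx$ denote estimates up to constants depending
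only on $p$ and $\| \ph \|$. We first show that, for every antichain
${\mathcal A}$ and all $\xi_{\alpha} \in E$,
\begin{equation}\label{lp}
\Big\| \sum_{\alpha \in {\mathcal A}} \ph (s_{\alpha}) \xi_{\alpha} \Big\|^p
    \approx \sum_{\alpha \in {\mathcal A}} \| \xi_{\alpha} \|^p.
\end{equation}
Let ${\mathcal N}$ be another antichain, with $l$ elements. Put
$f = \sum_{\alpha} \ph (s_{\alpha}) \xi_{\alpha}$, and for
$\nu \in {\mathcal N}$ put
$f_{\alpha, \nu} = \ph (s_{\alpha \nu}) \xi_{\alpha}$. Then
$\| f_{\alpha, \nu} \| \approx \| \xi_{\alpha} \|$.

For any function $\nu : {\mathcal A} \to {\mathcal N}$ and any signs
$\ep_{\alpha}$, the elements
\[
\sum_{\alpha} \ep_{\alpha} s_{\alpha \nu (\alpha)} t_{\alpha}
\andeqn
\sum_{\alpha} \ep_{\alpha} s_{\alpha} t_{\alpha \nu (\alpha)}
\]
are contractions in $\OP{d}$. Their images under $\ph$ carry $f$ to
$\sum_{\alpha} \ep_{\alpha} f_{\alpha, \nu (\alpha)}$ and back. Averaging over
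the signs, and using Khintchine's inequality, we get
\begin{equation}\label{sq}
\| f \|^p \approx
   \int \Big( \sum_{\alpha} |f_{\alpha, \nu (\alpha)}|^2 \Big)^{p/2}
\end{equation}
for every such function. Also, for fixed $\alpha$, the element
$\sum_{\nu} \ep_{\nu} s_{\alpha \nu}$ has norm $l^{1/p}$, and its left inverse
$l^{-1} \sum_{\nu} \ep_{\nu} t_{\alpha \nu}$ has norm at most $l^{-1/p}$. In
the same way, then,
\begin{equation}\label{sq2}
\int \Big( \sum_{\nu \in {\mathcal N}} |f_{\alpha, \nu}|^2 \Big)^{p/2}
     \approx l \| \xi_{\alpha} \|^p.
\end{equation}
Comparing $\ell^2$ and $\ell^p$ norms in (\ref{sq}) gives the lower estimate in
(\ref{lp}) when $p \geq 2$, and the upper estimate when $p \leq 2$. For the
remaining estimates, choose the $\nu (\alpha)$ independently and uniformly at
random.

Suppose $p > 2$, and put $r = p / 2$. Rosenthal's inequality (\cite{Rs},
Lemma 1) states that independent nonnegative random variables $X_{\alpha}$
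satisfy
\[
{\mathbb E} \Big( \sum X_{\alpha} \Big)^r \leq
   c_r \Big( \sum {\mathbb E} X_{\alpha}^r
        + \Big( \sum {\mathbb E} X_{\alpha} \Big)^r \Big),
\]
with $c_r$ depending only on $r$. Apply it at each point to
$X_{\alpha} = |f_{\alpha, \nu (\alpha)}|^2$, and integrate. By (\ref{sq}), the
triangle inequality in $L^r$, and (\ref{sq2}), we obtain
\[
\| f \|^p \lesssim \sum_{\alpha} \| \xi_{\alpha} \|^p
   + \Big( l^{2/p - 1} \sum_{\alpha} \| \xi_{\alpha} \|^2 \Big)^{p/2}.
\]
Now let $l \to \infty$.

Suppose $p < 2$, and put $F_{\alpha} = \max_{\nu} |f_{\alpha, \nu}|$. Since
$\sum_{\nu} |f_{\alpha, \nu}|^2 \leq
F_{\alpha}^{2 - p} \sum_{\nu} |f_{\alpha, \nu}|^p$, H\"older's inequality and
(\ref{sq2}) give
\[
l \| \xi_{\alpha} \|^p \lesssim
  \Big( \int F_{\alpha}^p \Big)^{1 - p/2}
  \big( l \| \xi_{\alpha} \|^p \big)^{p/2}.
\]
Thus $\int F_{\alpha}^p \gtrsim l \| \xi_{\alpha} \|^p$. Fix a point of the
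measure space, and for each $\alpha$ choose $\nu_{\alpha}$ at which the maximum
defining $F_{\alpha}$ is attained there. Consider the event that
$\nu (\alpha) = \nu_{\alpha}$ and $\nu (\beta) \neq \nu_{\beta}$ for all
$\beta \neq \alpha$. These events are disjoint, and for large $l$ each has
probability at least $1 / (2 l)$. The expected value of the integrand in
(\ref{sq}) is therefore at least $(2 l)^{-1} \sum_{\alpha} F_{\alpha}^p$.
Integrating finishes the proof of (\ref{lp}).

Now fix $n$ and $j$, and put $e = 1 - \sum_{i \leq n} s_i t_i \in L_d$. Let
$e_{\mu} = e$ for $|\mu| < j$ and $e_{\mu} = 1$ for $|\mu| = j$. Choose
distinct words $\alpha (\mu)$, for $|\mu| \leq j$, which form an antichain. Put
\[
z = \sum_{|\mu| \leq j} s_{\alpha (\mu)} e_{\mu} t_{\mu}
\andeqn
z' = \sum_{|\mu| \leq j} s_{\mu} e_{\mu} t_{\alpha (\mu)}.
\]
These operators are induced by partially defined injective maps of $\Omega$, so
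they are contractions, and $z' z = 1$. Hence
$\| \xi \| \approx \| \ph (z) \xi \|$. By (\ref{lp}), we also have
$\| \ph (z) \xi \| \approx \| \xi \|_{(j)}$. \QED

\section{Absorption of bounded systems}

We show here that a $p$-bounded homomorphism approximately contains, as a
direct summand, every system whose words are bounded up to a large length. We
deduce that such systems can be cancelled from an approximate similarity.

The intertwiners are averages over the levels of a tower. The levels are kept
apart by long marker words, as in Cuntz's proof of simplicity \cite{Cu1}. The
two intertwiners must be normalized differently, one in $\ell^p$ and the other
in $\ell^q$. When $d = \infty$, an extra term is needed to account for the
defect.

\head{2.1. Lemma.}
For every $C \geq 1$ there is a constant $M$ with the following property. Let
$\ph : L_d \to B$ be $p$-bounded with constant $C$, and let
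$(s_i', t_i')_{i \leq n}$ be a $(C, m)$-bounded system of size $k$, with $m$
finite. If $d$ is finite, assume that $n = d$ and that the system is full. Then
there are $W \in M_{1, k} (B)$ and $V \in M_{k, 1} (B)$, of norm at most $M$,
such that $V W = 1$ and such that, for $i \leq n$, the elements
\[
W s_i' - \ph (s_i) W, \quad W t_i' - \ph (t_i) W, \quad
V \ph (s_i) - s_i' V, \quad V \ph (t_i) - t_i' V
\]
have norm at most $M m^{-1/2}$.

\pf
We write $s_i$ and $t_i$ for $\ph (s_i)$ and $\ph (t_i)$, and $e'$ for the
defect of the given system. The letter $\mu$ denotes a word in $1, \dots, n$ of
length less than $m$.

Choose distinct words $c_1, \dots, c_k$ of equal length in the letters $1$ and
$2$, and put $w_r = 1^m 2 c_r$, where $1^m$ is a string of $m$ ones. We claim
that the words $\mu w_r$ form an antichain. Indeed, if $|\mu| < |\mu'|$, then
in position $|\mu| + m + 1$ the word $\mu w_r$ has the letter $2$, while
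$\mu' w_{r'}$ has the letter $1$. If $d = \infty$, we adjoin the words
$\mu \, (n + 1) \, w_r$. The position of the letter $n + 1$ shows that we still
have an antichain.

Let $x \in M_{1, k} (B)$ be the row $(s_{w_r})_r$, and let
$y \in M_{k, 1} (B)$ be the column $(t_{w_r})_r$. For $0 \leq j < m$, define
\begin{align*}
W_j & = \sum_{|\mu| = j} s_{\mu} x t_{\mu}', &
W_j' & = \sum_{|\mu| = j} s_{\mu} s_{n + 1} x e' t_{\mu}', \\
V_j & = \sum_{|\mu| = j} s_{\mu}' y t_{\mu}, &
V_j' & = \sum_{|\mu| = j} s_{\mu}' e' y t_{n + 1} t_{\mu}.
\end{align*}
If $d$ is finite, we take $W_j' = 0$ and $V_j' = 0$. With
$P_j = \sum_{|\mu| = j} s_{\mu}' t_{\mu}'$, we then have
\[
V_j W_j = P_j \andeqn V_j' W_j' = P_j - P_{j + 1}.
\]
All other products of a $V_j$ or $V_j'$ with a $W_l$ or $W_l'$ are zero.

For any scalars $\lambda = (\lambda_j)$, we claim that
\begin{equation}\label{est}
\begin{aligned}
\Big\| \sum_j \lambda_j W_j \Big\| & \leq C^3 \| \lambda \|_p, \qquad &
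\Big\| \sum_j \lambda_j W_j' \Big\| & \leq C^3 \| \lambda \|_{\infty}, \\
\Big\| \sum_j \lambda_j V_j \Big\| & \leq C^3 \| \lambda \|_q, &
\Big\| \sum_j \lambda_j V_j' \Big\| & \leq C^4 \| \lambda \|_{\infty}.
\end{aligned}
\end{equation}
The first two follow from the row bound in Lemma 1.4, together with
\[
\sum_{|\mu| = j} \| t_{\mu}' \xi \|^p \leq C^p \| \xi \|^p
\andeqn
\sum_{|\mu| < m} \| e' t_{\mu}' \xi \|^p \leq C^p \| \xi \|^p.
\]
For the third, (\ref{row}) gives
$\| V_j \xi \|^p \leq C^p \sum_{|\mu| = j} \| y t_{\mu} \xi \|^p$, and we then
use H\"older's inequality and the column bound in Lemma 1.4. For the fourth,
use (\ref{row}), the bound $\| e' \| \leq C$, and the same column bound.

Put $h_j = m^{-1} \min (j + 1, m - j)$ for $0 \leq j \leq m$, and put
$H = \sum_j h_j^2$. Comparison with an integral gives $H \geq m / 12$. Define
\[
\alpha_j = m^{-1/p} h_j, \qquad \beta_j = m^{1/p} H^{-1} h_j, \qquad
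\gamma_j = \Big( \sum_{l > j} \alpha_l \beta_l \Big)^{1/2}.
\]
Then $\sum_j \alpha_j \beta_j = 1$, and
$\alpha_m = \beta_m = \gamma_{m - 1} = \gamma_m = 0$. Moreover,
$\| \alpha \|_p \leq 1$, $\| \beta \|_q \leq 12$ and
$\| \gamma \|_{\infty} \leq 1$. Writing
$(\Delta \lambda)_j = \lambda_{j + 1} - \lambda_j$ for $0 \leq j < m$, we also
have
\begin{equation}\label{small}
\alpha_0, \, \| \Delta \alpha \|_p \leq \frac{1}{m}, \qquad
\beta_0, \, \| \Delta \beta \|_q \leq \frac{12}{m}, \qquad
\| \Delta \gamma \|_{\infty} \leq \Big( \frac{12}{m} \Big)^{1/2}.
\end{equation}
Set
\[
W = \sum_{j < m} (\alpha_j W_j + \gamma_j W_j')
\andeqn
V = \sum_{j < m} (\beta_j V_j + \gamma_j V_j').
\]
These are bounded as required, by (\ref{est}). Since
$\gamma_{j - 1}^2 - \gamma_j^2 = \alpha_j \beta_j$, summation by parts gives
\[
V W = \sum_{j < m} \alpha_j \beta_j P_j
    + \sum_{j < m} \gamma_j^2 (P_j - P_{j + 1})
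    = (\alpha_0 \beta_0 + \gamma_0^2) P_0 = 1.
\]

For $j \geq 1$ and $i \leq n$, we have
\[
W_j s_i' = s_i W_{j - 1}, \quad t_i W_j = W_{j - 1} t_i', \quad
V_j s_i = s_i' V_{j - 1}, \quad t_i' V_j = V_{j - 1} t_i.
\]
The same identities hold for $W_j'$ and $V_j'$, while $W_0' s_i'$, $t_i W_0'$,
$V_0' s_i$ and $t_i' V_0'$ are all zero. Put
\[
\widetilde{W} = \sum_{j < m}
   \big( (\Delta \alpha)_j W_j + (\Delta \gamma)_j W_j' \big)
\andeqn
\widetilde{V} = \sum_{j < m}
   \big( (\Delta \beta)_j V_j + (\Delta \gamma)_j V_j' \big).
\]
It follows that
\begin{align*}
W s_i' - s_i W & = \alpha_0 x s_i' + s_i \widetilde{W}, &
t_i W - W t_i' & = \alpha_0 t_i x + \widetilde{W} t_i', \\
V s_i - s_i' V & = \beta_0 y s_i + s_i' \widetilde{V}, &
t_i' V - V t_i & = \beta_0 t_i' y + \widetilde{V} t_i.
\end{align*}
Now apply (\ref{est}) and (\ref{small}). \QED

\vspace{0.6\baselineskip}

It is convenient to let a category keep track of the errors.

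\head{2.2. Definition.}
For $m \geq 1$, put $n_m = d$ if $d$ is finite, and $n_m = m + 1$ if
$d = \infty$. An object of the category ${\mathcal C}$ is a sequence
$Z = (Z_m)$, in which $Z_m$ is a system of degree $n_m$ and of any size, and the
norms of all the generators are uniformly bounded. A morphism from $Z$ to $Z'$
is a bounded sequence $(x_m)$ of matrices over $B$, of the appropriate sizes,
such that
\[
\max_{i \leq n_m} \| x_m s_{i, m} - s_{i, m}' x_m \| \to 0
\andeqn
\max_{i \leq n_m} \| x_m t_{i, m} - t_{i, m}' x_m \| \to 0.
\]
Two such sequences are identified if their difference tends to zero. With
termwise direct sums, ${\mathcal C}$ is an additive category. We regard it as a
full subcategory of its idempotent completion, in which every retract has a
complement.

An object $Z$ is {\em tame} if there is $C$ such that $Z_m$ is $(C, m)$-bounded
for all $m$ and, when $d$ is finite, every $Z_m$ is full. Finite direct sums of
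tame objects are tame. A $p$-bounded homomorphism $\ph$ defines the tame object
$[\ph] = (\ph|_{n_m})$.

\head{2.3. Proposition.}
Let $\ph, \psi : L_d \to B$ be $p$-bounded. If
$[\ph] \oplus Z \cong [\psi] \oplus Z$ for some tame object $Z$, then $\ph$ and
$\psi$ are approximately similar.

\pf
By Lemma 2.1, every tame object is a retract of $[\ph]$ and of $[\psi]$. Apply
this to $[\ph] \oplus Z$ and to $[\ph]$. We get objects $\bar{Z}$ and $Y$ of
the idempotent completion such that
\[
[\ph] \cong [\ph] \oplus Z \oplus \bar{Z}
\andeqn
[\psi] \cong [\ph] \oplus Y.
\]
So $[\psi]$ also absorbs $Z \oplus \bar{Z}$, and
\[
[\psi] \cong [\psi] \oplus Z \oplus \bar{Z}
   \cong [\ph] \oplus Z \oplus \bar{Z} \cong [\ph].
\]
An isomorphism $[\ph] \to [\psi]$ and its inverse are represented by bounded
sequences $(v_m)$ and $(v_m')$ in $B$ with $v_m v_m' \to 1$ and
$v_m' v_m \to 1$. For large $m$, the elements $v_m$ are invertible, with
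uniformly bounded inverses. They implement the approximate similarity. \QED

\section{Homotopies of bounded systems}

To use Proposition 2.3, we must produce the summand $Z$. The first lemma
obtains it from a homotopy through bounded systems. The rest of the section
constructs such homotopies. A path of systems always means one along which each
generator varies continuously in norm.

\head{3.1. Lemma.}
Let $X$ and $Y$ be tame objects. Suppose there is $C$ such that, for every $m$,
the systems $X_m$ and $Y_m$ are joined by a path of $(C, m)$-bounded systems,
all full if $d$ is finite. Then $X \oplus Z \cong Y \oplus Z$ for some tame $Z$.

\pf
Choose systems $X_m = Z_m^{(0)}, Z_m^{(1)}, \dots, Z_m^{(l)} = Y_m$ on the path,
with $l \geq 2$, such that corresponding generators of consecutive ones differ
by at most $1 / m$. Put
$Z_m = Z_m^{(1)} \oplus \cdots \oplus Z_m^{(l - 1)}$. Then $Z$ is tame, and
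corresponding generators of $X_m \oplus Z_m$ and $Z_m \oplus Y_m$ differ by at
most $1 / m$. \QED

\vspace{0.6\baselineskip}

If $D = (s_i, t_i)$ is a system of size $k$ and $g \in \GL_k (B)$, we write
$g \cdot D$ for the system $(g s_i, t_i g^{-1})$. Its defect is $g e g^{-1}$.

\head{3.2. Lemma.}
Let $\Lambda, \rho \geq 1$, and let $m \geq 1$ satisfy $\rho^m \leq \Lambda$.
Let $N$ and $N'$ be $\Lambda$-equivalent norms adapted to $D$, such that
\[
N (g \eta)^p \leq \rho N (\eta)^p \andeqn N' (g^{-1} \eta)^p \leq \rho N' (\eta)^p
\]
for all $\eta$. Then $g \cdot D$ is $(\Lambda^6, m)$-bounded.

\pf
Write $\hat{t}_i = t_i g^{-1}$ and $\hat{e} = g e g^{-1}$. Applying the
definition of an adapted norm to the vector $g^{-1} \xi$ gives
\[
N (\xi)^p \leq \rho \Big( N (g^{-1} \hat{e} \xi)^p
       + \sum_i N (\hat{t}_i \xi)^p \Big)
\]
and
\[
N' (g^{-1} \hat{e} \xi)^p + \sum_i N' (\hat{t}_i \xi)^p \leq \rho N' (\xi)^p.
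\]
By induction on $j$, the quantity
\[
\sum_{|\mu| < j} N (g^{-1} \hat{e} \hat{t}_{\mu} \xi)^p
   + \sum_{|\mu| = j} N (\hat{t}_{\mu} \xi)^p
\]
is at least $\rho^{-j} N (\xi)^p$, and the same quantity formed with $N'$ is at
most $\rho^j N' (\xi)^p$. Since $g$ and $g^{-1}$ have norm at most $\Lambda^3$,
the result follows. \QED

\head{3.3. Proposition.}
For every $C \geq 1$ there is $C'$, depending only on $C$ and $p$, with the
following property. Let $X$ and $Y = u \cdot X$ be $(C, \infty)$-bounded systems
of size $k$. Suppose there is a continuous path $\tau \mapsto u_{\tau}$ from
$u$ to $1$ in $\GL_k (B)$ with $\| u_{\tau} \|, \| u_{\tau}^{-1} \| \leq C$.
Then for every $m$ there are a system $\Theta$ and a path of $(C', m)$-bounded
systems from $Y \oplus \Theta$ to $X \oplus \Theta$. If $X$ is full, so are all
the systems on the path.

\pf
Put $F = E^k$. For $J \in \GL_2 (M_k (B))$, define an invertible operator
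$g (J)$ on $F^{m + 2}$ as follows: $g (J) (\eta_0, \dots, \eta_{m + 1})$ is the
vector $(\xi_0, \dots, \xi_{m + 1})$ given by
\[
(\xi_0, \xi_1) = J (\eta_0, \eta_{m + 1})
\andeqn
\xi_{r + 1} = \eta_r \quad (1 \leq r \leq m).
\]
Let $X_0$ be either $X$ or $Y$, and consider the systems
\[
D (X_0, J) = g (J) \cdot \big( X_0 \oplus X^{\oplus (m + 1)} \big).
\]
They are full if $X$ is. We have $D (X_0, 1) = X_0 \oplus \Theta$, where
$\Theta$ is $X^{\oplus (m + 1)}$ twisted by a cyclic permutation.

Let $N_0$ and $N_1$ be $C$-equivalent norms adapted to $X_0$ and $X$, as in
Lemma 1.4, and put $L = (2 C^3)^p$. Call $J$ {\em controlled} if
\begin{equation}\label{ctl}
N_0 (y')^p + L^{-1} N_1 (x')^p \leq N_0 (y)^p + L N_1 (x)^p
\end{equation}
whenever $(y', x') = J (y, x)$ or $(y', x') = J^{-1} (y, x)$.

We claim that if $J$ is controlled, then $D (X_0, J)$ is $(C', m)$-bounded for
some $C'$ depending only on $C$ and $p$. Put $\rho = L^{2/m}$, and put
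$w_r = L^{-1} \rho^{r - 1}$ for $1 \leq r \leq m + 1$. Thus $w_1 = L^{-1}$ and
$w_{m + 1} = L$. Define norms on $F^{m + 2}$ by
\begin{align*}
N (\eta)^p & = N_0 (\eta_0)^p + \sum_{r = 1}^{m + 1} w_r N_1 (\eta_r)^p, \\
N' (\eta)^p & = N_0 (\eta_0)^p
     + \sum_{r = 1}^{m + 1} w_{m + 2 - r} N_1 (\eta_r)^p.
\end{align*}
Both are adapted to $X_0 \oplus X^{\oplus (m + 1)}$, and both are
$C L$-equivalent. By (\ref{ctl}),
\[
N (g (J) \eta)^p \leq N_0 (\eta_0)^p + L N_1 (\eta_{m + 1})^p
    + \sum_{r = 1}^m w_{r + 1} N_1 (\eta_r)^p \leq \rho N (\eta)^p.
\]
The inequality (\ref{ctl}) for $J^{-1}$ similarly gives
$N' (g (J)^{-1} \eta)^p \leq \rho N' (\eta)^p$. The claim now follows from
Lemma 3.2, with $\Lambda = C L^2$.

We next join $1$ to a quarter turn through controlled matrices. For
$0 \leq a < 1$, put
\[
b = (1 - a^2)^{1/p}, \qquad c = (1 - a^2)^{1 - 1/p}, \qquad
J_a = \begin{pmatrix} a & -c \\ b & a \end{pmatrix}.
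\]
The determinant is $1$, so $J_a^{-1}$ is obtained by changing the signs of $b$
and $c$. Convexity of $N_0^p$ gives
\begin{align*}
N_0 (a y \pm c x)^p & \leq a N_0 (y)^p + (1 - a)^{1 - p} c^p N_0 (x)^p \\
  & = a N_0 (y)^p + (1 + a)^{p - 1} N_0 (x)^p
   \leq a N_0 (y)^p + \tfrac{1}{2} L N_1 (x)^p.
\end{align*}
Since $b^p \leq 2 (1 - a)$, we also have
\begin{align*}
N_1 (\pm b y + a x)^p & \leq 2^{p - 1} \big( b^p N_1 (y)^p + N_1 (x)^p \big) \\
   & \leq L (1 - a) N_0 (y)^p + \tfrac{1}{2} L N_1 (x)^p.
\end{align*}
Adding $L^{-1}$ times the second estimate to the first shows that $J_a$ is
controlled. If $p > 1$, then $J_a \to 1$ as $a \to 1$. If $p = 1$, then $J_a$
tends to the case $c = 1$ of the matrices
$\left( \begin{smallmatrix} 1 & -c \\ 0 & 1 \end{smallmatrix} \right)$,
$0 \leq c \leq 1$, and these are controlled by the triangle inequality. In
either case we have a path of controlled matrices from $1$ to
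$J_0 = \left( \begin{smallmatrix} 0 & -1 \\ 1 & 0 \end{smallmatrix} \right)$.
It joins $X_0 \oplus \Theta$ to $D (X_0, J_0)$, both for $X_0 = X$ and for
$X_0 = Y$.

It remains to join $D (Y, J_0)$ to $D (X, J_0)$. Take $X_0 = X$, and put
\[
J (\tau) = \begin{pmatrix} 0 & -1 \\ u_{\tau} & 0 \end{pmatrix}.
\]
Then $J (\tau) (y, x) = (-x, u_{\tau} y)$ and
$J (\tau)^{-1} (y, x) = (u_{\tau}^{-1} x, -y)$. So $J (\tau)$ is controlled,
because $L \geq C^{3p}$. Since $Y = u \cdot X$, the path $D (X, J (\tau))$
begins at $D (Y, J_0)$, and it ends at $D (X, J_0)$. \QED

\section{Uniqueness and the tensor flip}

We first prove the uniqueness theorem for $p$-bounded homomorphisms into
operators on an arbitrary Banach space. The theorem for $L^p$ operator algebras
is then immediate. We end with the applications to endomorphisms and to the
flip, and with a proof that isometries do not suffice.

For finite $d$ and unital homomorphisms $\ph, \psi : L_d \to B$, put
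\[
u (\ph, \psi) = \sum_{j = 1}^d \psi (s_j) \ph (t_j).
\]
This element has inverse $u (\psi, \ph)$, and
$\psi|_d = u (\ph, \psi) \cdot \ph|_d$.

\head{4.1. Theorem.}
Let $\ph, \psi : L_d \to B$ be $p$-bounded unital homomorphisms.

(1) If $d = \infty$, then $\ph$ and $\psi$ are approximately similar.

(2) If $d$ is finite, then $\ph$ and $\psi$ are approximately similar if and
only if $[u (\ph, \psi)] \in (d - 1) K_1 (B)$.

\pf
(1) Let $C$ be a constant for both $\ph$ and $\psi$. Fix $m$, and put
$n = n_m$. Consider the systems $X_m = \ph|_n \oplus \ph|_n$ and
$Y_m = \psi|_n \oplus \ph|_n$, and a third system given by
\[
z_i = \begin{pmatrix} 0 & 0 \\ \ph (s_{n + i}) & \ph (s_{2n + i}) \end{pmatrix}
\andeqn
z_i' = \begin{pmatrix} 0 & \ph (t_{n + i}) \\ 0 & \ph (t_{2n + i}) \end{pmatrix}
\]
for $i \leq n$. Let $(s_i', t_i')$ be either $X_m$ or $Y_m$. Then
$t_i' z_j = 0$ and $z_i' s_j' = 0$ for all $i$ and $j$. The element
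$f = \sum_i (z_i t_i' - s_i' z_i')$ has norm at most $2 C^4$, by Lemma 1.4, and
satisfies
\[
f s_i' = z_i, \qquad f z_i = - s_i', \qquad t_i' f = - z_i', \qquad z_i' f = t_i'.
\]
Therefore $\exp (\pi f / 2) \cdot (s_i', t_i') = (z_i, z_i')$. Write $f_X$ and
$f_Y$ for the two choices of $f$. As $\tau$ goes from $\pi / 2$ to $0$, the
path $u_{\tau} = \exp (- \tau f_Y) \exp (\tau f_X)$ goes from an element $u$
with $Y_m = u \cdot X_m$ to $1$. The norms of $u_{\tau}$ and $u_{\tau}^{-1}$
are bounded independently of $m$.

Proposition 3.3 now gives systems $\Theta_m$, forming a tame object $\Theta$,
and paths from $Y_m \oplus \Theta_m$ to $X_m \oplus \Theta_m$ to which Lemma
3.1 applies. So there is a tame $Z$ such that
\[
[\ph] \oplus [\ph] \oplus \Theta \oplus Z
   \cong [\psi] \oplus [\ph] \oplus \Theta \oplus Z.
\]
Apply Proposition 2.3.

(2) For a full system $X = (s_i', t_i')$ of degree $d$ and size $k$, and for
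$g \in \GL_k (B)$, put $\lambda_X (g) = \sum_i s_i' g t_i'$. This element is
conjugate to $\diag (g, \dots, g)$ by the invertible row $(s_i')_i$. Hence
$[\lambda_X (g)] = d [g]$ in $K_1 (B)$. Also, the conjugate of $X$ by $g$ is
$(g \lambda_X (g)^{-1}) \cdot X$.

Put $u = u (\ph, \psi)$. If $v \ph (t_j) v^{-1}$ is close enough to
$\psi (t_j)$ for all $j$, then
\[
\lambda_{\psi|_d} (v) u v^{-1} = \sum_j \psi (s_j) v \ph (t_j) v^{-1}
\]
is at distance less than $1$ from $1$. So $[u] = (1 - d) [v]$. This proves
necessity.

Conversely, suppose that $[u] = (1 - d) [g]$ with $g \in \GL_k (B)$. Put
$X = (\ph|_d)^{\oplus k}$ and $Y = \psi|_d \oplus (\ph|_d)^{\oplus (k - 1)}$,
and let $X'$ be the conjugate of $X$ by $g$. Then $Y = u' \cdot X'$, where
\[
u' = \diag (u, 1, \dots, 1) \lambda_X (g) g^{-1},
\]
and $[u'] = 0$. Replacing $g$ by $\diag (g, 1)$ replaces $u'$ by
$\diag (u', 1)$. So, after increasing $k$, we may assume that $u'$ is in the
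identity component of $\GL_k (B)$. The systems $X'$ and $Y$ are full, and are
$(C, \infty)$-bounded for some $C$. Regard them as constant objects of
${\mathcal C}$. Proposition 3.3 and Lemma 3.1 give a tame $Z$ with
$X' \oplus Z \cong Y \oplus Z$. Since $X' \cong X$, Proposition 2.3 applies
again. \QED

\head{4.2. Theorem.}
Let $1 \leq p < \infty$, let $B$ be a unital $L^p$ operator algebra, and let
$\ph, \psi : \OP{d} \to B$ be continuous unital homomorphisms.

(1) If $d = 2$ or $d = \infty$, then $\ph$ and $\psi$ are approximately
similar. The similarities and their inverses can be bounded by a constant
depending only on $p$ and $\max (\| \ph \|, \| \psi \|)$.

(2) If $d$ is finite, then $\ph$ and $\psi$ are approximately similar if and
only if $[u (\ph, \psi)] \in (d - 1) K_1 (B)$.

\pf
Except for the assertion about the constant, this follows from Proposition 1.5
and Theorem 4.1. If there were no such constant, we could find pairs
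$\ph_l, \psi_l : \OP{d} \to B_l$, with uniformly bounded norms, for which no
sequence of similarities bounded by $l$ suffices. The algebra of bounded
sequences $\prod_l B_l$ acts on the $\ell^p$ sum of the underlying spaces,
which is an $L^p$ space. So $(\ph_l)$ and $(\psi_l)$ are approximately similar
as maps to $\prod_l B_l$. Passing to coordinates gives a contradiction. \QED

\vspace{0.6\baselineskip}

We will use the following computation, from \cite{Ph4} (and from \cite{Cu2} for
$p = 2$). For finite $d$, we have $K_1 (\OP{d}) = 0$, and
$K_0 (\OP{d}) \cong {\mathbb Z} / (d - 1) {\mathbb Z}$ with generator $[1]$.
The first of these facts gives the following at once.

\head{4.3. Corollary.}
For every $d \in \{2, 3, \dots, \infty\}$, every continuous unital endomorphism
of $\OP{d}$ is approximately inner. \QED

\vspace{0.6\baselineskip}

The {\em flip} on $A \otimes_p A$ is the isometric automorphism which sends
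$a \otimes b$ to $b \otimes a$. The obstruction in the next theorem is the same
as in the $C^*$-algebra case; compare Proposition 3.5 of \cite{FHRT}.

\head{4.4. Theorem.}
Let $1 \leq p < \infty$, and put $A = \OP{d}$. The following are equivalent.

(1) The flip on $A \otimes_p A$ is approximately inner.

(2) The homomorphisms $a \mapsto a \otimes 1$ and $a \mapsto 1 \otimes a$ are
approximately similar.

(3) $d = 2$ or $d = \infty$.

\pf
Clearly (1) implies (2). Put $B = A \otimes_p A$ and
$E = \ell^p (\Omega \times \Omega)$.

Assume (3). Then (2) holds by Theorem 4.2. Fix a free ultrafilter
${\mathcal U}$ on the positive integers. The ultrapower $B_{\mathcal U}$ acts
isometrically on $E_{\mathcal U}$, and (2) gives an invertible
$v \in B_{\mathcal U}$ with $v (a \otimes 1) v^{-1} = 1 \otimes a$ for all
$a \in A$. Let $D$ be the commutant of $1 \otimes A$ in $B_{\mathcal U}$. The
formulas
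\[
\ph (a) = v (1 \otimes a) v^{-1} \andeqn \psi (a) = a \otimes 1
\]
define unital homomorphisms from $L_d$ to $D$. Both are $p$-bounded, since this
condition passes to ultrapowers and to conjugates. By Theorem 4.1, they are
approximately similar by way of elements $w_j \in D$. For $a \in L_d$, we then
have
\[
(w_j v) (a \otimes 1) (w_j v)^{-1} = 1 \otimes a
\andeqn
(w_j v) (1 \otimes a) (w_j v)^{-1} \to a \otimes 1.
\]
Choose suitable terms from sequences representing the $w_j v$. We obtain a
bounded sequence of invertible elements of $B$, with bounded inverses, which
implements the flip in the limit on $L_d \otimes L_d$. By density, (1) holds.

Finally, let $2 < d < \infty$. To show that (2) fails, it suffices to show that
$u = \sum_j t_j \otimes s_j$ has class outside $(d - 1) K_1 (B)$. Let
${\mathcal W}$ be the set of finite words. On $\ell^p ({\mathcal W})$, let
$\tilde{s}_j$ prefix the letter $j$, and let $\tilde{t}_j$ delete an initial
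$j$, sending all other basis vectors to zero. Then
$\tilde{t}_i \tilde{s}_j = \delta_{ij} 1$, and
$e_0 = 1 - \sum_j \tilde{s}_j \tilde{t}_j$ is the matrix unit at the empty
word. Let $T$ be the closed algebra of operators on
$\ell^p ({\mathcal W} \times \Omega)$ generated by $1 \otimes A$, the
$\tilde{s}_j \otimes 1$ and the $\tilde{t}_j \otimes 1$. The closure $I$ of the
finite matrices over $A$ is an ideal in $T$. By continuity of $K_0$, there is
an isomorphism $K_0 (I) \cong K_0 (A)$ sending $[e_0 \otimes 1]$ to $[1]$.

There is a homomorphism $\pi : L_d \otimes L_d \to T / I$ which sends
$s_j \otimes a$ and $t_j \otimes a$ to the classes of $\tilde{s}_j \otimes a$
and $\tilde{t}_j \otimes a$. Since $\omega$ is not eventually periodic,
$\mu \mapsto \mu \omega$ identifies ${\mathcal W}$ with a subset of $\Omega$.
The compression of $s_{\mu} t_{\nu}$ to $\ell^p ({\mathcal W})$ differs from
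$\tilde{s}_{\mu} \tilde{t}_{\nu}$ by a finite matrix. So $\pi (x)$ is the class
of the compression of $x$ to $\ell^p ({\mathcal W} \times \Omega)$. Hence $\pi$
is contractive, and extends to $B$.

The elements $\tilde{u} = \sum_j \tilde{t}_j \otimes s_j$ and
$\tilde{u}' = \sum_j \tilde{s}_j \otimes t_j$ of $T$ satisfy
$\tilde{u} \tilde{u}' = 1$ and $\tilde{u}' \tilde{u} = 1 - e_0 \otimes 1$, and
$\tilde{u}$ lifts $\pi (u)$. The composite of $\pi_*$ and the index map
therefore sends $[u]$ to a generator of
$K_0 (I) \cong {\mathbb Z} / (d - 1) {\mathbb Z}$. This group is nonzero, and
the composite vanishes on $(d - 1) K_1 (B)$. \QED

\vspace{0.6\baselineskip}

In the $C^*$-algebra case, one goes on to prove isomorphism theorems by
composing infinitely many approximating unitaries. Our last result shows why
Theorem 4.4 does not conflict with \cite{CGT}.

\head{4.5. Proposition.}
Let $p \neq 2$, and let $v$ be an invertible element of
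$\OP{d} \otimes_p \OP{d}$ with $\| v \| = \| v^{-1} \| = 1$. Then
\[
\| v (s_1 \otimes 1) v^{-1} - 1 \otimes s_1 \| \geq 2^{1/p}.
\]

\pf
A surjective isometry of an $\ell^p$ space, for $p \neq 2$, permutes the basis
vectors up to scalars \cite{Lm}. Also, $v$ leaves
$\ell^p (\Omega_1 \times \Omega_2)$ invariant. The basis vector at
$(111 \cdots, \omega)$ is fixed by $s_1 \otimes 1$. So
$v (s_1 \otimes 1) v^{-1}$ fixes some $\delta_{(x, y)}$ with $y \in \Omega_2$.
But $1 \otimes s_1$ sends this vector to $\delta_{(x, 1y)}$, and $1y \neq y$.
\QED

\begin{thebibliography}{99}

\bibitem{Bg} I. D. Berg, {\em On approximation of normal operators by weighted
shifts}, Michigan Math. J. {\bf 21} (1974), 377--383.

\bibitem{Bl} B. Blackadar, {\em $K$-Theory for Operator Algebras}, 2nd ed.,
Cambridge University Press, 1998.

\bibitem{CGT} Y. Choi, E. Gardella and H. Thiel, {\em Rigidity results for
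$L^p$-operator algebras and applications}, arXiv:1909.03612.

\bibitem{CR} G. Corti\~nas and M. E. Rodr\'{\i}guez, {\em $L^p$-operator
algebras associated with oriented graphs}, arXiv:1712.08824.

\bibitem{Cu1} J. Cuntz, {\em Simple $C^*$-algebras generated by isometries},
Comm. Math. Phys. {\bf 57} (1977), 173--185.

\bibitem{Cu2} J. Cuntz, {\em $K$-theory for certain $C^*$-algebras}, Ann. of
Math. {\bf 113} (1981), 181--197.

\bibitem{Dd} M. Dadarlat, {\em Approximately unitarily equivalent morphisms and
inductive limit $C^*$-algebras}, $K$-Theory {\bf 9} (1995), 117--137.

\bibitem{Dr} L. E. Dor, {\em On projections in $L_1$}, Ann. of Math. {\bf 102}
(1975), 463--474.

\bibitem{FHRT} I. Farah, B. Hart, M. R\o rdam and A. Tikuisis, {\em Relative
commutants of strongly self-absorbing $C^*$-algebras}, arXiv:1502.05228.

\bibitem{Gb} J. Gabe, {\em Classification of ${\mathcal O}_{\infty}$-stable
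$C^*$-algebras}, Mem. Amer. Math. Soc. {\bf 293} (2024).

\bibitem{GG} E. Gardella and J. Gundelach, {\em Embeddings of $L^p$-operator
algebras}, arXiv:2601.15204.

\bibitem{Lm} J. Lamperti, {\em On the isometries of certain function-spaces},
Pacific J. Math. {\bf 8} (1958), 459--466.

\bibitem{LP} H. Lin and N. C. Phillips, {\em Approximate unitary equivalence of
homomorphisms from ${\mathcal O}_{\infty}$}, J. reine angew. Math. {\bf 464}
(1995), 173--186.

\bibitem{Ph1} N. C. Phillips, {\em Analogs of Cuntz algebras on $L^p$ spaces},
arXiv:1201.4196.

\bibitem{Ph2} N. C. Phillips, {\em Simplicity of UHF and Cuntz algebras on
$L^p$ spaces}, arXiv:1309.0115.

\bibitem{Ph3} N. C. Phillips, {\em Isomorphism, nonisomorphism, and amenability
of $L^p$ UHF algebras}, arXiv:1309.3694.

\bibitem{Ph4} N. C. Phillips, {\em Crossed products of $L^p$ operator algebras
and the $K$-theory of Cuntz algebras on $L^p$ spaces}, arXiv:1309.6406.

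\bibitem{Rr} M. R\o rdam, {\em Classification of inductive limits of Cuntz
algebras}, J. reine angew. Math. {\bf 440} (1993), 175--200.

\bibitem{Rs} H. P. Rosenthal, {\em On the subspaces of $L^p$ $(p > 2)$ spanned
by sequences of independent random variables}, Israel J. Math. {\bf 8} (1970),
273--303.

\end{thebibliography}

\end{document}
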